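\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{RH problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}

\title{A direct approach to domain reduction in discrete multi-time determinantal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider discrete multi-time determinantal point processes with double-contour integral kernels, conditioned to have no points in a finite set. Claeys and Gideonse showed that the conditioned kernel is again a double-contour integral, whose integrand is determined by a Riemann-Hilbert problem. We give a short, self-contained proof of their theorem in its full generality. The proof uses a geometric sum, the jump of a Cauchy transform and Liouville's theorem, and it does not need the theory of integrable operators. The same construction gives their identities for ratios of Fredholm determinants.
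\end{abstract}

\section{Introduction}\label{sec:intro}

We work on the lattice
\begin{equation}
\Lambda_N:=\{1,\dots,N\}\times\Z,
\end{equation}
whose sites $x=(t,h)$ have a time coordinate $t$ and a space coordinate $h$. A random subset $\mathcal X$ of $\Lambda_N$ is a determinantal point process with correlation kernel $K$ if
\[
\mathbb P(x_1,\dots,x_k\in\mathcal X)=\det\left[K(x_i;x_j)\right]_{i,j=1}^k
\]
for all distinct sites $x_1,\dots,x_k$; see \cite{Soshnikov} for a survey.

\medskip

The following class of kernels was introduced by Claeys and Gideonse \cite{CG}. Let $\Sigma_1$ be the unit circle, let $\mathcal U$ be an annular neighbourhood of it, and let $\Sigma_2\subset\mathcal U$ be a simple closed contour surrounding $\Sigma_1$. Both contours run counterclockwise, so that the $+$ side is the inner one. Fix functions $\vec W=(W_1,\dots,W_N)$ for which every
\begin{equation}
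V_{t,t'}:=1_{t>t'}\,W_{t'}/W_t
\end{equation}
is analytic in $\mathcal U$. A kernel $K$ belongs to $\mathcal S_d(\vec W)$ if
\begin{multline}\label{eq:K}
K(t,h;t',h')=-\oint_{\Sigma_1}z^{-h}V_{t,t'}(z)z^{h'}\frac{dz}{2\pi iz}\\
+\oint_{\Sigma_2}\oint_{\Sigma_1}u^{-h}\frac{v}{u-v}\rho_t(u)^T\sigma_{t'}(v)\,v^{h'}\frac{dv}{2\pi iv}\frac{du}{2\pi iu},
\end{multline}
where $\rho_t$ and $\sigma_t$ are column vectors of size $d$, analytic near $\Sigma_2$ and near $\Sigma_1$ respectively. (We absorb two scalar factors of \cite{CG} into these vectors, see Remark \ref{rem:notation}.) Examples come from Schur processes \cite{OR} and domino tilings of the Aztec diamond \cite{Johansson}, where $d=1$, and from lozenge tilings of hexagons \cite{DK}, where $d=2$.

\medskip

The sites to be removed from the domain form a union of $q$ clusters,
\begin{equation}\label{eq:B}
B:=\bigcup_{j=1}^q\{t_j\}\times\{a_j,\dots,b_j-1\},\qquad N\geq t_1\geq\dots\geq t_q\geq1,\quad a_j<b_j,
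\end{equation}
where $[a_j,b_j]\cap[a_k,b_k]=\emptyset$ if $t_j=t_k$ and $j\neq k$. We write $1_B$ for multiplication by the indicator of $B$, and $\delta_y$ for the indicator of a site $y$. For fixed $t,h,t'$, the numbers \eqref{eq:K} are the Fourier coefficients of a continuous function, so $1_BK$ is a bounded operator of finite rank on $\ell^2(\Lambda_N)$. For $\lambda\in\C$ such that $1-\lambda1_BK$ is invertible, we study the kernel of $\wh K:=K(1-\lambda1_BK)^{-1}$, that is,
\begin{equation}\label{eq:Khat}
\wh K(x;y)=(Kc)(x),\qquad\text{where}\quad(1-\lambda1_BK)c=\delta_y.
\end{equation}
Since $1-\lambda1_BK$ does not change a function outside $B$, its inverse preserves finite support. In particular, $(Kc)(x)$ is a finite sum.

\medskip

If $K$ is a correlation kernel and $\lambda=1$, then $\wh K$, restricted to $\Lambda_N\setminus B$, is the correlation kernel of the process conditioned on $\mathcal X\cap B=\emptyset$. For $0<\lambda<1$, the kernel $(1-\lambda1_B)\wh K$ describes the process in which each point in $B$ is penalised by a factor $1-\lambda$ \cite{ClaeysGlesner}. These facts motivate the results below, but no positivity of $K$ is assumed.

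\begin{theorem}[{\cite[Theorem 1.1]{CG}}]\label{thm:class}
If $K\in\mathcal S_d(\vec W)$ and $1-\lambda1_BK$ is invertible, then $\wh K\in\mathcal S_{d+2q}(\vec W)$.
\end{theorem}

The main theorem of \cite{CG} identifies the new vectors through a Riemann-Hilbert (RH) problem. It allows the original vectors to be given in the form
\begin{equation}\label{eq:rhosigma}
\rho_t=Y_\pm^{-T}\phi_t\quad\text{on }\Sigma_2,\qquad\sigma_t=Y_\pm\psi_t\quad\text{on }\Sigma_1.
\end{equation}
Here $\phi_t$ and $\psi_t$ are analytic near $\Sigma_2$ and $\Sigma_1$ respectively, and $Y$ is an invertible solution, with invertible boundary values, of a problem of the following type.

\begin{problem}\label{rhp:Y}\leavevmode
\begin{enumerate}
\item $Y$ is an analytic $d\times d$ matrix function on $\C\setminus(\Sigma_1\cup\Sigma_2)$.
\item Its boundary values are continuous, and $Y_+=Y_-J^{(i)}$ on $\Sigma_i$ for $i=1,2$, where $J^{(1)}\psi_t=\psi_t$ and $\phi_t^TJ^{(2)}=\phi_t^T$ for all $t$.
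\item $Y(z)=(I_d+\mathcal O(1/z))Y^{(\infty)}(z)$ as $z\to\infty$, for a given $Y^{(\infty)}$ of determinant $1$.
\end{enumerate}
\end{problem}

Every $K\in\mathcal S_d(\vec W)$ has such a representation, with $Y=J^{(1)}=J^{(2)}=Y^{(\infty)}=I_d$.

\medskip

Put $n:=d+2q$ and split $\C^n=\C^d\oplus\C^2\oplus\dots\oplus\C^2$ into blocks numbered $0,1,\dots,q$. We place $\phi_t,\psi_t,\rho_t,\sigma_t$ in block $0$, and we place
\begin{equation}
f_j(z):=\lambda\begin{pmatrix}z^{b_j}\\-z^{a_j}\end{pmatrix},\qquad g_j(z):=\begin{pmatrix}z^{-b_j}\\z^{-a_j}\end{pmatrix}
\end{equation}
in block $j$. From now on \emph{all of these are vectors in $\C^n$, with zeros in the other blocks}. The transformed vectors and jump matrices are
\begin{align}
\wh\phi_t&:=\phi_t-\sum_{j=1}^qV_{t,t_j}f_j,&
\wh\psi_t&:=\psi_t-\sum_{j=1}^qV_{t_j,t}\,g_j,\label{eq:hatvectors}\\
\wh J^{(1)}&:=(J^{(1)}\oplus I_{2q})+\sum_{j=1}^q\wh\psi_{t_j}f_j^T,&
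\wh J^{(2)}&:=(J^{(2)}\oplus I_{2q})+\sum_{j=1}^qg_j\phi_{t_j}^T.\label{eq:hatjumps}
\end{align}

\begin{problem}\label{rhp:main}\leavevmode
\begin{enumerate}
\item $\wh Y$ is an analytic $n\times n$ matrix function on $\C\setminus(\Sigma_1\cup\Sigma_2)$.
\item Its boundary values are continuous, and $\wh Y_+=\wh Y_-\wh J^{(i)}$ on $\Sigma_i$ for $i=1,2$.
\item $\wh Y(z)=(I_n+\mathcal O(1/z))\,(Y^{(\infty)}(z)\oplus I_{2q})$ as $z\to\infty$.
\end{enumerate}
\end{problem}

The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[{\cite[Theorem 1.5]{CG}}]\label{thm:main}
Let $K$ be given by \eqref{eq:K} and \eqref{eq:rhosigma}, let $B$ be as in \eqref{eq:B}, and suppose that $1-\lambda1_BK$ is invertible on $\ell^2(\Lambda_N)$. Then RH problem \ref{rhp:main} has exactly one solution $\wh Y$, and for any choice of boundary values,
\begin{multline}\label{eq:main}
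\wh K(t,h;t',h')=-\oint_{\Sigma_1}z^{-h}V_{t,t'}(z)z^{h'}\frac{dz}{2\pi iz}\\
+\oint_{\Sigma_2}\oint_{\Sigma_1}u^{-h}\frac{v}{u-v}\wh\phi_t(u)^T\wh Y_\pm(u)^{-1}\wh Y_\pm(v)\wh\psi_{t'}(v)\,v^{h'}\frac{dv}{2\pi iv}\frac{du}{2\pi iu}.
\end{multline}
\end{theorem}

\begin{remark}\label{rem:notation}
Our $\rho_t,\phi_t,\wh\phi_t$ are the corresponding vectors of \cite{CG} divided by $W_t$, and our $\sigma_t,\psi_t,\wh\psi_t$ are theirs multiplied by $W_t$. Writing out \eqref{eq:hatjumps} in blocks gives exactly their jump matrices. For instance, for $j,k\geq1$, the matrix $\wh J^{(1)}$ has $(0,k)$ block $\psi_{t_k}f_k^T$ and $(j,k)$ block $1_{j=k}I_2-V_{t_j,t_k}g_jf_k^T$. The invertibility of $Y$ is implicit in \cite{CG}, where $Y^{-1}$ occurs both in the kernel and in the proof. It is automatic if $\det J^{(1)}=\det J^{(2)}=1$.
\end{remark}

The matrix $\wh Y(0)$ records how the Fredholm determinant of $1-\lambda1_BK$ changes when endpoints of the clusters move up by one step. Set $x_{2j-1}:=(t_j,b_j)\notin B$ and $x_{2j}:=(t_j,a_j)\in B$. For $S\subset\{1,\dots,2q\}$, let $B_S$ be obtained from $B$ by adding the sites $x_k$ with $k\in S$ odd, and deleting those with $k\in S$ even.

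\begin{theorem}\label{thm:ratio}
Under the assumptions of Theorem \ref{thm:main},
\begin{equation}\label{eq:ratio}
\frac{\det(1-\lambda1_{B_S}K)}{\det(1-\lambda1_BK)}=\det\left[\big(\wh Y(0)^{-1}\big)_{d+k,d+l}\right]_{k,l\in S}.
\end{equation}
\end{theorem}

\begin{remark}
The cases $S=\{2j-1\}$ and $S=\{2j\}$ are \cite[Theorem 1.8]{CG}. When all clusters lie at the same time, they go back to Charlier and Claeys \cite[Theorem 4.2]{CC}.
\end{remark}

To our knowledge, the only earlier proof of Theorem \ref{thm:main} is the one in \cite{CG}. It follows the method of Bertola and Cafasso \cite{BC1,BC2}, in the discrete form of \cite{CC}. The clusters are added one at a time, with a continuity argument in $\lambda$ because the intermediate operators need not be invertible. For one cluster, the operator is restricted to three time levels, conjugated by the Fourier transform, and enlarged to a matrix integrable operator on $\Sigma_1\cup\Sigma_2$. The Its-Izergin-Korepin-Slavnov theorem \cite{IIKS,DIZ,HI} then supplies the RH solution and the resolvent, which must be transformed back to the lattice.

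\medskip

Our proof needs none of these steps. To a finitely supported function $c$ on the lattice, we attach an explicit vector of Cauchy transforms. Lemma \ref{lem:key} shows that its failure to satisfy the jump relations of $\wh Y^{-1}$ is measured by $(1-\lambda1_BK)c$, up to a term independent of $c$. One choice of $c$ then produces a column of $\wh Y^{-1}$, and another produces a column of $\wh K$.

Several ingredients are borrowed. The RH problem is that of \cite{CG}, and the dressing in Section \ref{sec:reduction} is the one in \cite[Lemma 2.4]{CG}; see also \cite[Section 6]{CC}. The geometric sum \eqref{eq:geometric} is used in \cite{CG} too, and it underlies the RH approach to Toeplitz matrices \cite{Deift,DO}. Building a RH solution from Cauchy transforms of solutions of a linear equation is the idea behind \cite{IIKS,DIZ}; we apply it directly to the equation on the lattice. Finally, the way we solve an inhomogeneous RH problem in Section \ref{sec:formula} is classical \cite{Muskhelishvili}.

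\paragraph{Outline.}
Section \ref{sec:kernel} contains the proofs of Theorems \ref{thm:main} and \ref{thm:class}. In Section \ref{sec:ratio}, we obtain Theorem \ref{thm:ratio} by evaluating the same Cauchy transforms at the origin.

\section{Construction of the conditioned kernel}\label{sec:kernel}

Sums over $j$ run from $1$ to $q$, and sums over $s$ from $1$ to $N$. For $w$ analytic near $\Sigma_i$, we write
\[
\Cau_i[w](z):=\oint_{\Sigma_i}\frac{v}{z-v}\,w(v)\frac{dv}{2\pi iv}.
\]
This function is analytic off $\Sigma_i$ and is $\mathcal O(1/z)$ at infinity. By Cauchy's formula, it has continuous boundary values with $\Cau_i[w]_--\Cau_i[w]_+=w$.

\subsection{Reduction to $Y=I_d$}\label{sec:reduction}

Let $D:=Y\oplus I_{2q}$. As $D$ is the identity on blocks $1,\dots,q$, the vectors $D_\pm^{-T}\wh\phi_t$ and $D_\pm\wh\psi_t$ are given by \eqref{eq:hatvectors} with $\rho_t,\sigma_t$ in place of $\phi_t,\psi_t$, and
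\[
D_-\wh J^{(1)}D_+^{-1}=I_n+\sum_j(D_-\wh\psi_{t_j})f_j^T,\qquad D_-\wh J^{(2)}D_+^{-1}=I_n+\sum_jg_j\rho_{t_j}^T.
\]
Thus $\wh Y$ solves RH problem \ref{rhp:main} if and only if $\wh YD^{-1}$ solves the same problem for the representation of $K$ with $Y=Y^{(\infty)}=I_d$. Both give the same integrand in \eqref{eq:main}. We may therefore assume that $Y=Y^{(\infty)}=I_d$, so that $\phi_t=\rho_t$, $\psi_t=\sigma_t$ and
\begin{equation}\label{eq:jumps}
\wh J^{(1)}=I_n+\sum_j\wh\psi_{t_j}f_j^T,\qquad\wh J^{(2)}=I_n+\sum_jg_j\phi_{t_j}^T.
\end{equation}
These matrices are triangular with unit diagonal, since $V_{t_j,t_k}=0$ for $j\geq k$.

\subsection{A vector of Cauchy transforms}

We encode a finitely supported function $c:\Lambda_N\to\C$ by the Laurent polynomials $c_s(z):=\sum_hc(s,h)z^h$. Given such a function $c$ and a constant vector $\xi\in\C^n$, we define
\begin{equation}\label{eq:m}
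\mu:=\xi+\Cau_1\Big[\sum_s\wh\psi_sc_s\Big],\qquad m:=\mu+\Cau_2\Big[\sum_jg_j\phi_{t_j}^T\mu\Big].
\end{equation}
Then $m(z)=\xi+\mathcal O(1/z)$ at infinity. The vectors $m$ and $\mu$ agree in block $0$, so $\phi_t^Tm_\pm=\phi_t^T\mu$ on $\Sigma_2$. Likewise $\phi_t(u)^T\wh\psi_s(v)=\phi_t(u)^T\psi_s(v)$, so summing \eqref{eq:K} against $c$ gives
\begin{equation}\label{eq:Kc}
(Kc)(t,h)=-\oint_{\Sigma_1}v^{-h}\sum_sV_{t,s}c_s\,\frac{dv}{2\pi iv}+\oint_{\Sigma_2}u^{-h}\phi_t^T(\mu-\xi)\frac{du}{2\pi iu}.
\end{equation}
Finally, let $\eta^\xi$ be the finitely supported function, independent of $c$, which is encoded by
\begin{equation}\label{eq:eta}
\eta^\xi_s(z):=\sum_{j:\,t_j=s}\Big(f_j(z)^T\xi+\lambda\sum_{h=a_j}^{b_j-1}z^h\oint_{\Sigma_2}u^{-h}\phi_s^T\xi\,\frac{du}{2\pi iu}\Big).
\end{equation}
Note that $\eta^0=0$.

\begin{lemma}\label{lem:key}
Let $r:=(1-\lambda1_BK)c-\eta^\xi$. Then
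\begin{equation}\label{eq:recover}
c_s=r_s+\sum_{j:\,t_j=s}f_j^Tm,\qquad s=1,\dots,N,
\end{equation}
and
\begin{equation}\label{eq:mjumps}
m_-=\wh J^{(1)}m_++\sum_s\wh\psi_sr_s\quad\text{on }\Sigma_1,\qquad m_-=\wh J^{(2)}m_+\quad\text{on }\Sigma_2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:hatvectors} and \eqref{eq:m}, the component of $m-\xi$ in block $j$ is
\begin{equation}\label{eq:blockj}
-\Cau_1\Big[g_j\sum_sV_{t_j,s}c_s\Big]+\Cau_2\big[g_j\phi_{t_j}^T\mu\big].
\end{equation}
We multiply it by $f_j(z)^T$ and use the geometric sum
\begin{equation}\label{eq:geometric}
\frac{v}{z-v}f_j(z)^Tg_j(v)=\lambda\frac{(z/v)^{b_j}-(z/v)^{a_j}}{z/v-1}=\lambda\sum_{h=a_j}^{b_j-1}z^hv^{-h}.
\end{equation}
This gives
\[
f_j(z)^Tm(z)=f_j(z)^T\xi+\lambda\sum_{h=a_j}^{b_j-1}z^h\Big(-\oint_{\Sigma_1}v^{-h}\sum_sV_{t_j,s}c_s\frac{dv}{2\pi iv}+\oint_{\Sigma_2}u^{-h}\phi_{t_j}^T\mu\frac{du}{2\pi iu}\Big).
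\]
By \eqref{eq:Kc}, the bracket equals $(Kc)(t_j,h)+\oint_{\Sigma_2}u^{-h}\phi_{t_j}^T\xi\frac{du}{2\pi iu}$. Summing over the clusters at time $s$, we obtain $(\lambda1_BKc+\eta^\xi)_s=c_s-r_s$, which is \eqref{eq:recover}.

By \eqref{eq:m} and \eqref{eq:recover}, we now have
\begin{align*}
m_--m_+&=\sum_s\wh\psi_sc_s=\sum_j\wh\psi_{t_j}f_j^Tm_++\sum_s\wh\psi_sr_s&&\text{on }\Sigma_1,\\
m_--m_+&=\sum_jg_j\phi_{t_j}^T\mu=\sum_jg_j\phi_{t_j}^Tm_+&&\text{on }\Sigma_2.
\end{align*}
In view of \eqref{eq:jumps}, this is \eqref{eq:mjumps}.
\end{proof}

\subsection{Solution of the RH problem}\label{sec:existence}

Let $\xi$ run through the standard basis $e_1,\dots,e_n$, and take $c=(1-\lambda1_BK)^{-1}\eta^\xi$, so that $r=0$. By Lemma \ref{lem:key}, the resulting vectors $m$ are the columns of a matrix $X$ with
\[
X_-=\wh J^{(i)}X_+\quad\text{on }\Sigma_i,\qquad X(z)=I_n+\mathcal O(1/z)\quad\text{as }z\to\infty.
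\]
Since $\det\wh J^{(i)}=1$, the function $\det X$ has no jumps, and it equals $1$ by the theorems of Morera and Liouville. Hence $\wh Y:=X^{-1}$ solves RH problem \ref{rhp:main}. For any solution $Z$, the product $ZX$ has no jumps and tends to $I_n$, so $Z=\wh Y$.

Since $f_j(z)^Tg_j(z)=0$, we have $f_j^T\wh\psi_t=0$ and $\wh\phi_t^Tg_j=0$. Therefore $\wh J^{(1)}\wh\psi_t=\wh\psi_t$ and $\wh\phi_t^T\wh J^{(2)}=\wh\phi_t^T$. It follows that
\begin{equation}\label{eq:newvectors}
\wh\sigma_t:=\wh Y\wh\psi_t\qquad\text{and}\qquad\wh\rho_t:=\wh Y^{-T}\wh\phi_t
\end{equation}
have no jump on $\Sigma_1$ and $\Sigma_2$ respectively, and so are analytic near these contours.

\subsection{The double-contour integral}\label{sec:formula}

Now take $\xi=0$ and $c=(1-\lambda1_BK)^{-1}\delta_{(t',h')}$, so that $r_s(z)=1_{s=t'}z^{h'}$. By \eqref{eq:mjumps}, the jump
\[
(\wh Ym)_--(\wh Ym)_+=\wh Y_-\big(m_--\wh J^{(i)}m_+\big)
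\]
equals $\wh\sigma_{t'}(z)z^{h'}$ on $\Sigma_1$ and zero on $\Sigma_2$. As $\wh Ym$ vanishes at infinity, Liouville's theorem gives
\begin{equation}\label{eq:Ym}
\wh Y(z)m(z)=\oint_{\Sigma_1}\frac{v}{z-v}\wh\sigma_{t'}(v)v^{h'}\frac{dv}{2\pi iv}.
\end{equation}
We move the first contour in \eqref{eq:Kc} to $\Sigma_2$ and substitute \eqref{eq:recover} for $c_s$. By \eqref{eq:Khat},
\begin{align*}
\wh K(t,h;t',h')&=\oint_{\Sigma_2}u^{-h}\Big(-V_{t,t'}u^{h'}-\sum_jV_{t,t_j}f_j^Tm_++\phi_t^Tm_+\Big)\frac{du}{2\pi iu}\\
&=-\oint_{\Sigma_1}z^{-h}V_{t,t'}(z)z^{h'}\frac{dz}{2\pi iz}+\oint_{\Sigma_2}u^{-h}\wh\phi_t(u)^Tm_+(u)\frac{du}{2\pi iu}.
\end{align*}
Inserting $m_+$ from \eqref{eq:Ym} yields \eqref{eq:main}, and Theorem \ref{thm:main} is proved. Theorem \ref{thm:class} follows, because \eqref{eq:main} is \eqref{eq:K} for the vectors \eqref{eq:newvectors} of size $d+2q$. \qed

\section{Fredholm determinants and minors}\label{sec:ratio}

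We turn to Theorem \ref{thm:ratio}, and write $\epsilon_k:=(-1)^{k+1}$. As in \cite[Section 3]{CG}, we start from the factorisation
\[
1-\lambda1_{B_S}K=\Big(1-\lambda\sum_{k\in S}\epsilon_k1_{\{x_k\}}\wh K\Big)(1-\lambda1_BK).
\]
It shows that the left-hand side of \eqref{eq:ratio} equals
\[
\det\big[1_{k=l}-\lambda\epsilon_k\wh K(x_k;x_l)\big]_{k,l\in S}=\det\big[1_{k=l}-\lambda\epsilon_l\wh K(x_k;x_l)\big]_{k,l\in S}.
\]
The reduction in Section \ref{sec:reduction} does not change the last $2q$ rows of $\wh Y^{-1}$, so we may again assume that $Y=I_d$. For $\xi=e_{d+l}$ we have $\phi_t^T\xi=0$, and \eqref{eq:eta} gives $\eta^\xi=\lambda\epsilon_l\delta_{x_l}$. By Section \ref{sec:existence}, column $d+l$ of $\wh Y^{-1}$ is therefore the vector $m$ built from this $\xi$ and from $c=\lambda\epsilon_l(1-\lambda1_BK)^{-1}\delta_{x_l}$. We evaluate \eqref{eq:blockj} at $z=0$, where $\frac{v}{z-v}=-1$, and compare with \eqref{eq:Kc} to find
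\[
\big(\wh Y(0)^{-1}\big)_{d+k,d+l}=1_{k=l}-(Kc)(x_k)=1_{k=l}-\lambda\epsilon_l\wh K(x_k;x_l).
\]
This proves \eqref{eq:ratio}. \qed

\end{document}
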